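\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[Eigenvalue inequalities for the $p$-Laplacian]{A short proof of the Audoux--Bobkov--Parini inequalities for eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35P30, 35A15, 35B06}
\keywords{$p$-Laplacian; variational eigenvalues; Krasnosel'ski\u{\i} genus; hidden convexity}

\begin{document}

\begin{abstract}
Let $\lambda_d$ be the variational Dirichlet eigenvalues of the $p$-Laplacian on a radially symmetric bounded domain of $\R^N$, and let $\tau_k$ be the first eigenvalue of a wedge of angle $\pi/k$ of this domain. Using the degree of maps between spheres, Audoux, Bobkov and Parini proved that
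$$
\lambda_{N+1}\leq\tau_1 \quad\text{and}\quad \lambda_{2k+1}\leq\tau_k .
$$
We derive both inequalities from one elementary lemma: if every nonzero element of a $d$-dimensional space of continuous functions has a strict sign on some open set with first eigenvalue at most $\tau$, then $\lambda_d\leq\tau$. Affine functions give the first inequality, and trigonometric polynomials give the second. The proof uses no eigenfunctions and no topology beyond the Borsuk--Ulam theorem. It also covers domains of revolution and the Dr\'abek--Robinson eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $p>1$ and a bounded domain $\Omega\subset\R^N$, $N\geq2$. The eigenvalues of the problem
$$
-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\lambda|u|^{p-2}u \ \text{ in }\Omega,\qquad u=0 \ \text{ on }\partial\Omega,
$$
are the critical values of $\int_\Omega|\nabla u|^p\,dx$ on $\mathcal S_p:=\{u\in W_0^{1,p}(\Omega) \mid \|u\|_{p}=1\}$, where $\|\cdot\|_p$ is the $L^p$-norm. For a set $\mathcal A=-\mathcal A\subset\mathcal S_p$, the \emph{Krasnosel'ski\u{\i} genus} $\gamma(\mathcal A)$ is the least $n$ for which $\mathcal A$ admits a continuous odd map into $S^{n-1}$. The \emph{variational eigenvalues} (see \cite{GP}) are
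\begin{equation}\label{eq:lambda}
\lambda_d(p;\Omega):=\inf\Bigl\{\max_{u\in\mathcal A}\int_\Omega|\nabla u|^p\,dx \Bigm| \mathcal A=-\mathcal A\subset\mathcal S_p \text{ compact},\ \gamma(\mathcal A)\geq d\Bigr\},\quad d\in\N .
\end{equation}
By density, the first eigenvalue of a nonempty bounded open set $U$ is
\begin{equation}\label{eq:first}
\lambda_1(p;U)=\inf\Bigl\{\int_U|\nabla\varphi|^p\,dx \Bigm| \varphi\in C_c^\infty(U),\ \|\varphi\|_p=1\Bigr\},
\end{equation}
and it does not change when $U$ is rotated.

Write $(x_{N-1},x_N)=(r\cos\theta,r\sin\theta)$, and suppose that $\Omega$ is invariant under rotations of these two variables. For $k\in\N$ and $\alpha\in\R$, consider the wedge
$$
\mathcal W_{k,\alpha}:=\bigl\{x\in\Omega \bigm| r>0,\ \theta\in(\alpha,\alpha+\pi/k) \bmod 2\pi\bigr\}.
$$
Its first eigenvalue does not depend on $\alpha$, and we set
$$
\tau_k(p;\Omega):=\lambda_1(p;\mathcal W_{k,\alpha}).
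$$
A reflection argument shows that $\tau_k(p;\Omega)$ is also an eigenvalue of $\Omega$ \cite{ADS,ABP}, though this will not be needed. The purpose of this note is to give a short proof of the main theorem of Audoux, Bobkov and Parini.

\begin{thm}[{\cite[Theorem~1.1]{ABP}}]\label{thm:main}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded radially symmetric domain. For all $p>1$ and $k\geq1$,
\begin{align}
\lambda_2(p;\Omega)\leq\dots\leq\lambda_{N+1}(p;\Omega)&\leq\tau_1(p;\Omega),\label{eq:A}\\
\lambda_{2k}(p;\Omega)\leq\lambda_{2k+1}(p;\Omega)&\leq\tau_k(p;\Omega).\label{eq:B}
\end{align}
\end{thm}

The same proof gives their result for domains of $N-l$ revolutions, which correspond to $m=N-l+1$ in the next statement.

\begin{prop}[{\cite[Proposition~1.3]{ABP}}]\label{prop:rev}
Let $2\leq m\leq N$, and let $\Omega\subset\R^N$ be a bounded domain invariant under all rotations of the last $m$ variables. For all $p>1$ and $k\geq1$, the inequalities \eqref{eq:B} hold, and $\lambda_{m+1}(p;\Omega)\leq\tau_1(p;\Omega)$.
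\end{prop}

If $p=2$, one obtains these bounds from the linear span of suitable eigenfunctions. If $p\neq2$, the Rayleigh quotient of a sum of overlapping functions is no longer controlled by the quotients of the summands. In \cite{ABP}, overlaps are avoided by rotating and rescaling disjointly supported eigenfunctions of wedges, and the work lies in estimating the genus of the resulting sets. This takes a separate homotopy for each of \eqref{eq:A} and \eqref{eq:B}, and three facts about the degree: it is odd for odd maps, even for even maps, and $-1$ for a cyclic permutation of $2k$ coordinates.

The closest later work known to us is by Bobkov \cite[Lemma~4.1]{Bob}. He proves \eqref{eq:A} in a ball, for the Dr\'abek--Robinson eigenvalues, by piecing together an odd map on $S^N$ from the first eigenfunctions of half-balls and that of the whole ball. The idea of reaching \eqref{eq:A} through an odd image of a sphere is thus already present there.

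Here we allow overlaps, but add $p$-th powers of test functions instead of the functions themselves. An auxiliary linear space of continuous functions, whose gradients play no role, prescribes the signs so that nothing cancels. A single formula then gives the odd map needed for either inequality (Lemma~\ref{lem:key}). It involves no homotopy, no degree computation and no eigenfunction.

Two ingredients are borrowed. The first is the \emph{hidden convexity} of $\int|\nabla u|^p\,dx$ as a function of $|u|^p$, known from uniqueness proofs for positive solutions \cite{BBL,DS,BK}; see also \cite{BF}. We prove the form we need in one line. The second is the use of a linear space of functions, through its zero sets, as a competitor in a minimax problem. This goes back to the work of Gromov \cite{Gro} and Guth \cite{Gut} on widths.

Section~\ref{sec:prelim} contains the lemma, Section~\ref{sec:proofs} its two applications, and Section~\ref{sec:final} some further consequences.

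\section{Preliminaries}\label{sec:prelim}

\subsection{The topological input}
The Borsuk--Ulam theorem \cite{Bor} says that there is no continuous odd map $S^{d-1}\to S^{n-1}$ when $n<d$. Hence, if $F:S^{d-1}\to\mathcal S_p$ is continuous and odd, its image is a compact symmetric set of genus at least $d$, and
\begin{equation}\label{eq:BU}
\lambda_d(p;\Omega)\leq\max_{\xi\in S^{d-1}}\int_\Omega|\nabla F(\xi)|^p\,dx .
\end{equation}

\subsection{An upper bound for the eigenvalues}
We say that a function has a \emph{strict sign} on a set if it is positive on the whole set or negative on the whole set. The next lemma requires no symmetry of $\Omega$.

\begin{lem}\label{lem:key}
Let $D\subset\Omega$ be open, let $V$ be a $d$-dimensional vector space of continuous real functions on $D$, and let $\tau>0$. Suppose that every $g\in V\setminus\{0\}$ has a strict sign on some nonempty open set $U\subset D$ with $\lambda_1(p;U)\leq\tau$. Then $\lambda_d(p;\Omega)\leq\tau$.
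\end{lem}

\begin{proof}
Identify $V$ with $\R^d$, so that $S^{d-1}\subset V$, and fix $0<\varepsilon<|\Omega|^{-1/p}$. By the hypothesis and \eqref{eq:first}, each $g\in S^{d-1}$ has a strict sign on the support of some $\varphi\in C_c^\infty(D)$ such that
$$
\|\varphi\|_p=1,\qquad \int_\Omega|\nabla\varphi|^p\,dx\leq\tau+\varepsilon .
$$
As this support is compact, the same $\varphi$ serves for all elements of $V$ near $g$. Hence finitely many such functions $\varphi_1,\dots,\varphi_n$, with supports $K_1,\dots,K_n$, serve for the whole sphere.

Let $b_j(g)$ be the point of the interval $[\min_{K_j}g,\max_{K_j}g]$ nearest to $0$. It is a continuous odd function of $g$, and it is positive if $g>0$ on $K_j$, negative if $g<0$ on $K_j$, and zero otherwise. So for $g\in S^{d-1}$ the $b_j(g)$ do not all vanish, and we can define
$$
c_j(g):=\frac{b_j(g)}{\sum_i|b_i(g)|},\qquad \rho_g:=\sum_j c_j(g)\,|\varphi_j|^p\in C^1_c(\Omega).
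$$
At any point $x$, every nonzero term of $\rho_g(x)$ has the sign of $g(x)$. Therefore $|\rho_g|=\sum_j|c_j(g)||\varphi_j|^p$. In particular $\int_\Omega|\rho_g|\,dx=1$, and H\"older's inequality for sums gives
\begin{equation}\label{eq:holder}
|\nabla\rho_g|\leq p\sum_j|c_j(g)||\varphi_j|^{p-1}|\nabla\varphi_j|
\leq p\,|\rho_g|^{1-\frac1p}\Bigl(\sum_j|c_j(g)||\nabla\varphi_j|^p\Bigr)^{\frac1p}.
\end{equation}

Now take a smoothed $p$-th root of $\rho_g$:
$$
u_g:=h\circ\rho_g,\qquad\text{where}\quad h(t):=\operatorname{sgn}(t)\bigl((|t|+\varepsilon^p)^{1/p}-\varepsilon\bigr).
$$
The function $h$ is odd and of class $C^1$. Thus $u_g(x)$ and $\nabla u_g(x)$ are jointly continuous in $(g,x)$ and vanish for $x\notin\bigcup_jK_j$, so $g\mapsto u_g$ is a continuous odd map from $S^{d-1}$ to $W_0^{1,p}(\Omega)$. Since $0\leq p|t|^{1-1/p}h'(t)\leq1$, it follows from \eqref{eq:holder} that
$$
\int_\Omega|\nabla u_g|^p\,dx\leq\sum_j|c_j(g)|\int_\Omega|\nabla\varphi_j|^p\,dx\leq\tau+\varepsilon .
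$$
Since $|\rho_g|^{1/p}\leq|u_g|+\varepsilon$, the triangle inequality gives $\|u_g\|_p\geq1-\varepsilon|\Omega|^{1/p}>0$. Applying \eqref{eq:BU} to $F(g):=u_g/\|u_g\|_p$, we obtain
$$
\lambda_d(p;\Omega)\leq\frac{\tau+\varepsilon}{(1-\varepsilon|\Omega|^{1/p})^p},
$$
and it remains to let $\varepsilon\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{thm:main} is the case $m=N$ of Proposition~\ref{prop:rev}, so let $\Omega$ be as in that proposition. By \eqref{eq:lambda}, $\lambda_d(p;\Omega)$ is nondecreasing in $d$. Only the following two inequalities are left to prove.

\begin{prop}
For every $k\geq1$, one has $\lambda_{2k+1}(p;\Omega)\leq\tau_k(p;\Omega)$.
\end{prop}

\begin{proof}
Let $D=\{x\in\Omega\mid r>0\}$, and let $V$ be the space of real trigonometric polynomials in $\theta$ of degree at most $k$, so that $\dim V=2k+1$. If $g\in V\setminus\{0\}$, then $e^{ik\theta}g$ is a nonzero polynomial in $e^{i\theta}$ of degree at most $2k$. Hence $g$ has at most $2k$ zeros on the circle $\R/2\pi\mathbb Z$, and some open arc $(\alpha,\alpha+\pi/k)$ contains none of them. Thus $g$ has a strict sign on $\mathcal W_{k,\alpha}$, and Lemma~\ref{lem:key} applies.
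\end{proof}

\begin{prop}\label{prop:affine}
One has $\lambda_{m+1}(p;\Omega)\leq\tau_1(p;\Omega)$.
\end{prop}

\begin{proof}
Let $D=\Omega$, and let $V$ be the space of functions $g(x)=a+\langle b,x\rangle$ with $a\in\R$ and $b\in\{0\}\times\R^m$, so that $\dim V=m+1$. Let $g\neq0$. Replacing $g$ by $-g$ if necessary, assume that $a\geq0$. If $b=0$, then $g>0$ on $\mathcal W_{1,0}=\{x\in\Omega\mid x_N>0\}$. If $b\neq0$, then $g>0$ on $\{x\in\Omega\mid\langle b,x\rangle>0\}$, which is a rotated copy of $\mathcal W_{1,0}$. Thus Lemma~\ref{lem:key} applies.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

Dr\'abek and Robinson \cite{DR} define eigenvalues by taking the infimum of the right-hand side of \eqref{eq:BU} over all continuous odd maps $F$. Their eigenvalues are at least as large as those in \eqref{eq:lambda}. Since we used the genus only through \eqref{eq:BU}, all the upper bounds above hold for them as well. For \eqref{eq:A} in a ball, this is the result of \cite{Bob} quoted in the introduction. We have not found the corresponding form of \eqref{eq:B} in the literature.

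Other choices of $V$ give other bounds. For instance, let $\Omega$ be radially symmetric and $N\geq3$. Take $D=\{x\in\Omega\mid x_N\neq0\}$, and let $V$ consist of the functions that are affine in $x_1,\dots,x_{N-1}$, and independent of $x_N$, on each of the two halves $\{\pm x_N>0\}$ of $D$. Then $\dim V=2N$. As in Proposition~\ref{prop:affine}, each $g\neq0$ has a strict sign on a set $\{x\in\Omega\mid \pm x_N>0,\ \langle b,x\rangle>0\}$ with $b\neq0$ and $b_N=0$. This set is a rotated copy of $\mathcal W_{2,0}$, so
$$
\lambda_{2N}(p;\Omega)\leq\tau_2(p;\Omega).
$$
For radial domains, this confirms the case $k=2$ of a conjecture in \cite[Section~4]{ABP}, according to which the index $2k+1$ in \eqref{eq:B} can be increased when $N\geq3$.

We leave two questions open.
\begin{enumerate}
\item Does a suitable space $V$ prove that conjecture for every $k\geq3$?
\item Is $\tau_1(p;\Omega)<\lambda_{N+2}(p;\Omega)$ for radially symmetric $\Omega$, as asked in \cite{ABP}? This calls for a lower bound, which Lemma~\ref{lem:key} cannot provide.
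\end{enumerate}

\end{document}
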